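\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\E}{\operatorname{E}}
\newcommand{\opt}{\ensuremath{\mbox{\sc opt}}\xspace}
\newcommand{\brb}{\ensuremath{\mbox{\sc brb}}\xspace}
\newcommand{\fbm}{\ensuremath{\mbox{\sc fbm}}\xspace}
\newcommand{\bmcK}{\ensuremath{\mbox{\sc bmc}_{\le K}}\xspace}
\newcommand{\eps}{\epsilon}
\newcommand{\calI}{\mathcal I}
\newcommand{\calH}{\mathcal H}

\title{Randomized online Bigtable merge compaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Databases such as Bigtable keep their data in a stack of at most $K$ files and must decide online which files to merge. Mathieu, Staelin, Young and Yousefi showed that the best deterministic competitive ratio for this problem is $K$, and asked whether randomization allows a ratio of $o(K)$.

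Here we show that the best randomized ratio is $(1+o(1))\ln K$. The upper bound is attained by a polynomial-time algorithm. The lower bound holds even if arbitrary sets of files may be merged.
\end{abstract}

\section*{Introduction --- compaction with at most $K$ files}

Bigtable~\cite{bigtable} and other log-structured databases never edit a file on disk. New data goes into a new file, and a read may have to consult every file. To keep reads fast, the system caps the number of files at a parameter $K$. It stays under the cap by merging files, which means writing their contents again. A compaction policy has to choose these merges before it knows what data will arrive.

Mathieu, Staelin, Young and Yousefi~\cite{MSYY} modeled this task as the online problem \bmcK. Their first theorem settles its deterministic competitive ratio: their algorithm \brb is $K$-competitive, and no deterministic algorithm does better. They left open whether some randomized algorithm is $o(K)$-competitive. Mathieu, Rajaraman, Young and Yousefi~\cite{MRYY} later recast the problem as \emph{$k$-Component Dynamization} and extended both deterministic bounds to more general settings. To our knowledge, $K$ has remained the best known upper bound, with or without randomization. We answer the question, and determine the randomized ratio up to lower-order terms.

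The closest precedent is Meyerson's \emph{parking-permit problem}~\cite{Meyerson}. With $K$ permit types, its deterministic ratio is $K$ and its randomized ratio is $\ln K+\ln\ln K+O(1)$, as Coester and Turoczy recently showed~\cite{CT}. Algorithms for that problem do not apply directly to compaction. Permit prices are fixed, whereas the price of a merge depends on the earlier merges, and so differs between runs of a randomized algorithm.

\paragraph{Formal definition of \bmcK.}
The input $\calI$ is a sequence of \emph{items} $1,\ldots,n$, where item $t$ has \emph{length} $\ell_t\ge 0$ and is revealed at time $t$. The algorithm keeps a stack of files, initially empty. In step $t$ it removes zero or more files from the top of the stack and pushes one new file, which holds their items and item $t$. It pays the total length of the new file. After each step the stack may hold at most $K$ files. (The read rates of~\cite{MSYY} serve only to enforce this constraint, so we omit them.)

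Write $[a,b]=\{a,\ldots,b\}$. Each file is an interval $[a,b]$ of items and is built at time $b$. If two files of one schedule share an item, the later file contains the earlier. The $j$th file from the bottom is in \emph{slot} $j$. For a vector $\mu$ and an interval $J=[a,b]$, both $\mu(J)$ and $\mu[a,b]$ denote the sum of the entries of $\mu$ indexed by $J$. In particular, $\ell(S)$ is the length of file $S$.

We write \opt both for a fixed optimal schedule and for its cost. A randomized online algorithm is \emph{$c$-competitive} if its expected cost is at most $c\,\opt$ on every fixed input. Throughout, $o(1)$ tends to zero as $K\to\infty$.

\paragraph{Summary of main theorems}
\begin{description}\itemsep0em
\item[Theorem~\ref{thm:upper} (upper bound).]
\emph{There is a polynomial-time randomized online algorithm for \bmcK with competitive ratio $\ln K+O(\ln K/\ln\ln K)$.}
\item[Theorem~\ref{thm:lower} (lower bound).]
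\emph{Every randomized online algorithm for \bmcK has competitive ratio at least $\ln K+\ln\ln K-o(1)$.}
\end{description}

\paragraph{Techniques.}
Suppose that none of \opt's files ends inside one of our files $S$. Then \opt has merged $S$ with newer data, and rebuilding $S$ can be charged to that merge. A charge of this kind underlies the Greedy-Dual algorithm of~\cite{MRYY}. We do not know where \opt's files end, so we use a fractional \emph{forecast} of their ends. We rebuild our $j$th file when the forecast puts fewer than about $j$ ends at or before the end of that file.

The exact threshold is random, much as in Meyerson's rounding scheme. It leaves each item a margin, its \emph{gap} $g$, and the charge for the item is proportional to $1/g$. Averaging $1/g$ over the thresholds gives a harmonic sum, about $\ln K$. Two further costs must be kept to $o(\ln K)\,\opt$. First, a rebuild also rewrites all newer files. We control this with a variant of the logarithmic method~\cite{BS} and an entropy bound on \opt. Second, a gap can shrink during the life of a file. We control this by sometimes rebuilding the next older file slightly early.

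If the input came from a known distribution, the forecast could be the posterior mean of \opt's file ends. Kesselheim, Molinaro, Patton and Singla~\cite{KMPS} develop such posteriors, together with the minimax theorem, into a general method for online algorithms. To get an explicit algorithm we instead use the idea of defensive forecasting~\cite{VTS}: the inequalities that the analysis needs are written as bets, and the forecast is chosen to protect those bets. The choice amounts to solving an expected variational inequality~\cite{EVI,FP}, which we do by online gradient ascent~\cite{Zinkevich}.

The lower bound combines the well-separated lengths of~\cite{MSYY} with the recursive rent-or-buy lower bounds of~\cite{Meyerson,CT}. The sequence $s_K$ in Theorem~\ref{thm:lower} is the one found in~\cite{CT} for parking permits.

\paragraph{Remarks.}
Both theorems also hold for the basic version of $k$-Component Dynamization, where a solution may keep any $K$ sets that cover the items. Theorem~\ref{thm:lower} is proved in that generality. Theorem~\ref{thm:upper} carries over because that problem always has an optimal solution that is a stack schedule on the non-empty insertions (``newest-first'' in~\cite{MRYY}).

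We do not determine the second-order term of the ratio, and our upper bound is useful only for large $K$. Can the ratio $\ln K+O(\ln\ln K)$ be achieved? Does Theorem~\ref{thm:upper} extend to files that shrink through deletions, as the deterministic bound does?

\section{Worst-case analysis of a randomized algorithm for BMC$_{\le K}$}

Let $\lambda=\ln K$. Assume $\lambda\ge 8$; for smaller $K$, use \brb. Set
\[
N=\lceil K\lambda\rceil,\quad \eps=\frac1{N+K},\quad \Lambda=\lambda^{1/3},\quad \delta=\frac1\Lambda,\quad
Q=\lambda^2,\quad \eta=\lambda^{-6},\quad \kappa=2\Lambda+4\ln\frac1\eta .
\]
The \emph{class} of a length $z>0$ is $\lfloor\log_\Lambda z\rfloor$, and the class of $0$ is $-\infty$. A \emph{forecast} for time $t$ is a vector in
\[
\Delta_t=\{\mu\in\mathbb R_+^{t-1} : \mu[1,t-1]\le K-1\}.
\]
For $y<t$, let $\nu_t(y)=1$ if some file on \opt's stack after step $t$ ends at $y$, and $\nu_t(y)=0$ otherwise. The top file ends at $t$, so $\nu_t\in\Delta_t$. The algorithm does not know $\nu_t$.

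\paragraph{Definition of algorithm \fbm (forecast-based merging).}
The algorithm simulates $N$ schedules, called \emph{copies}. It picks one copy uniformly at random at the start and outputs that copy's merges. This choice has no effect on the simulation. Copy $m\in[1,N]$ has thresholds
\[
\tau_j=j-(j+m-1)\,\eps\qquad(j\ge 0).
\]
At time $t$, all copies receive the same forecast $\mu_t\in\Delta_t$, chosen as described below. A copy whose files are $S_1,\ldots,S_k$ (bottom to top), with $S_j=[a_j,b_j]$, then does the following.
\begin{enumerate}\itemsep0em
\item Let $p$ be the least $j$ such that $\ell[a_j,t]$ has higher class than $\ell(S_j)$, or $k+1$ if there is none.
\item Let $d$ be the least $j$ such that $\mu_t[1,b_j]<\tau_j$, or $k+1$ if there is none.
\item If $2\le d\le k$, and $\ell(S_d)\ge \ell(S_{d-1})/Q$, and $\mu_t[1,b_{d-1}]<\tau_{d-1}+\eta$, then let $q=d-1$. Otherwise let $q=d$.
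\item Merge item $t$ with all files in slots $\min(p,q)$ and above.
\end{enumerate}
If $p\le q$, the step is a \emph{promotion}. This includes the case in which item $t$ is pushed alone. Otherwise the step is a \emph{rebuild} with \emph{base} $S_q$. A rebuild is \emph{regular} if $q=d$ and \emph{early} if $q=d-1$. If $q<p$ and $\ell(S_q)=0$, then the new file also has length zero. We ignore such steps, so \emph{every base has positive length}.

The choice of $\mu_t$ needs three definitions, each for a fixed copy.

\begin{definition}[gap]
For $x\le t$, let $F_t(x)=\min_{x\le s\le t}\mu_s[1,x-1]$. If item $x$ is in slot $j$ after step $t$, its \emph{gap} is $g_t(x)=\min\{1,\ F_t(x)+1-\tau_j\}$.
\end{definition}

\begin{definition}[novel base]
A base $S$ is \emph{novel} unless it contains an earlier novel base $S'$ with $\ell(S)<(1+\delta)\ell(S')$. In that case, fix one such $S'$ as the \emph{founder} of $S$. A novel base is its own founder.
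\end{definition}

\begin{definition}[bets]
A \emph{bet} at time $t$ is a triple $(J,h,w)$ consisting of an interval $J\subseteq[1,t-1]$, an integer $h$, and a \emph{stake} $w\ge0$. Its \emph{forecast value} is $w\,(h-\mu_t(J))$ and its \emph{true value} is $w\,(h-\nu_t(J))$. A rebuild at time $t$ with base $S=[a,b]$ places
\begin{itemize}\itemsep0em
\item the \emph{item bet} $([x,b],\,1,\,\ell_x/g_b(x))$, for each $x\in S$ with $\mu_t[x,b]<1$;
\item the \emph{file bet} $(S,\,2,\,\kappa\,\ell(S))$, if $S$ is novel.
\end{itemize}
\end{definition}

Given any candidate $\mu\in\Delta_t$, the algorithm can simulate step $t$ of every copy and list the bets that would result. Define $z(\mu)\in\mathbb R^{t-1}$ by letting its $y$th entry be the total stake of those bets whose interval contains $y$, divided by $N$. Gaps are at least $\eps$ (Lemma~\ref{lem:inv} below), so the Euclidean norm of $z(\mu)$ is at most $Z=(1/\eps+\kappa)\,\ell[1,t]\sqrt t$.

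If $Z=0$, take $\mu_t=0$. Otherwise let $T=\lceil K^2(1/\eps+\kappa)^2t^5\rceil$ and $\alpha=K/(Z\sqrt T)$, and compute
\[
\mu^1=0,\qquad \mu^{i+1}=\text{the point of $\Delta_t$ nearest to }\mu^i+\alpha\, z(\mu^i).
\]
Choose $\mu_t$ uniformly at random from $\mu^1,\ldots,\mu^T$. This completes the definition. Step $t$ takes a number of real operations polynomial in $t$ and $K$.

\begin{theorem}[upper bound]\label{thm:upper}
Algorithm \fbm is $\big(\ln K+O(\ln K/\ln\ln K)\big)$-competitive for \bmcK.
\end{theorem}

We prove the theorem through six lemmas. Fix an input, and let $W=\ell[1,n]$, so that $W\le\opt$. We may assume $W>0$. Define the entropy
\[
\calH=\sum_{x:\,\ell_x>0}\ell_x\ln(W/\ell_x).
\]
The following quantities are all \emph{averages over the $N$ copies}:
\begin{center}
\begin{tabular}{ll}
$A$ & the total cost;\\
$B$, $V$ & the total length of all bases, and of all novel bases;\\
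$P_1$, $P_2$ & the total forecast value of the item bets, and of the file bets;\\
$P^*$ & the total true value of all bets.
\end{tabular}
\end{center}
The expected cost of \fbm is $\E[A]$. The plan is to bound $A$ by roughly $P_1+P_2$, then $P_1+P_2$ by $P^*$ in expectation, and finally $P^*$ by roughly $\lambda\,\opt$. All lemmas other than Lemma~\ref{lem:forecast} hold for every sequence of forecasts.

\begin{lemma}[invariants]\label{lem:inv}
After each step $t$, the following hold.
\begin{enumerate}\itemsep0em
\item[(i)] Each copy has at most $K$ files.
\item[(ii)] If $S=[a,b]$ is on a copy's stack, then $\ell[a,t]$ has the same class as $\ell(S)$. Hence $\ell[a,t]\le\Lambda\,\ell(S)$.
\item[(iii)] Every gap is at least $\eps$. The gap of an item does not increase while the item stays in one slot.
\item[(iv)] For each $x\le t$, the $i$th smallest of the $N$ copies' gaps $g_t(x)$ is at least $i\eps$.
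\end{enumerate}
\end{lemma}
\begin{proof}
(i) If a copy has $K$ files before step $t$, then $\mu_t[1,b_K]\le K-1<\tau_K$. So $d\le K$, and the new file goes in a slot at most $K$.

(ii) This is trivial for the new file. Every other file is below slot $p$.

(iii) Let $x$ be in a file with first item $a$, in slot $j$. We claim $F_t(x)\ge\tau_{j-1}$. If $j=1$, this holds because $\tau_0\le0$. Otherwise the file in slot $j-1$ ends at $a-1$. It has survived every step $s\in[a,t]$, so at each such step it was below slot $d$. Hence $\mu_s[1,x-1]\ge\mu_s[1,a-1]\ge\tau_{j-1}$ for all $s\in[x,t]$, which proves the claim. Since $1-\tau_j=\eps-\tau_{j-1}$, the gap is at least $\eps$. The second statement holds because $F_t(x)$ is non-increasing in $t$.

(iv) In copy $m$ we have $1-\tau_j=\eps\,\big(m-(j-1)(N+K-1)\big)$. The integers in parentheses differ for different $m\in[1,N]$, whatever the slots are. Also, $F_t(x)$ is the same in all copies. So the $N$ numbers $F_t(x)+1-\tau_j$ are at least $\eps$ and differ pairwise by at least $\eps$. Capping them at $1$ preserves the stated bound, because $N\eps<1$.
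\end{proof}

\begin{lemma}[forecasts]\label{lem:forecast}
$\E[P_1+P_2]\le \E[P^*]+2W$.
\end{lemma}
\begin{proof}
Averaged over the copies, the forecast value of the bets at time $t$ exceeds their true value by $\langle z(\mu_t),\nu_t-\mu_t\rangle$. Condition on $\mu_1,\ldots,\mu_{t-1}$. If $Z=0$, the excess is zero. Otherwise, since $\Delta_t$ is convex and contains $\nu_t$,
\[
\|\mu^{i+1}-\nu_t\|^2\le\|\mu^i-\nu_t\|^2-2\alpha\langle z(\mu^i),\nu_t-\mu^i\rangle+\alpha^2Z^2 .
\]
Summing over $i$ and using $\|\mu^1-\nu_t\|\le K$ shows that the expected excess is
\[
\frac1T\sum_{i=1}^T\langle z(\mu^i),\nu_t-\mu^i\rangle
\le\frac{K^2}{2\alpha T}+\frac{\alpha Z^2}{2}=\frac{KZ}{\sqrt T}\le\frac{W}{t^2}.
\]
Now sum over $t$.
\end{proof}

\begin{lemma}[promotions]\label{lem:promo}
(i) $\calH\le 2\ln(K+1)\,\opt$.
(ii) The promotions of each copy cost at most $2W+\calH/\ln\Lambda$ in total.
\end{lemma}
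\begin{proof}
(i) For each item $x$ of positive length, consider the chain of sets that starts with $\{x\}$, runs through \opt's files containing $x$, and ends with $[1,n]$. Write $\ln(W/\ell_x)$ as the sum of the logarithms of the ratios of consecutive lengths in this chain. Group the resulting terms of $\calH$ by the larger set in the ratio.

A file $O$ of \opt is built from at most $K+1$ pieces $X$, namely the new item and the merged files. By concavity of the logarithm, its group sums to
\[
\sum_{X:\,\ell(X)>0}\ell(X)\ln\frac{\ell(O)}{\ell(X)}\le\ell(O)\ln(K+1).
\]
Likewise, the last terms of the chains sum to at most $W\ln K$. So $\calH\le \ln(K+1)\,\opt+W\ln K$.

(ii) Consider a promotion at time $t$ that merges an old file $S_j$, where $j\ge p$. By Lemma~\ref{lem:inv}(ii) at time $t-1$, the class of $\ell(S_j)$ is at most that of $\ell(S_p)$. The new file has higher class than $\ell(S_p)$. So every old item in the merge moves to a file of higher class.

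The class of the file containing $x$ never decreases, and lies between the classes of $\ell_x$ and $W$. So an item with $\ell_x>0$ takes part in at most $1+\log_\Lambda(W/\ell_x)$ promotions after time $x$, and in at most one at time $x$. Multiply by $\ell_x$ and sum.
\end{proof}

\begin{lemma}[rebuilds]\label{lem:rebuild}
(i) Every base has the same first item as its founder.
(ii) Averaged over the copies, the rebuilds cost at most $(1+\delta)(B+\Lambda V)$.
\end{lemma}
\begin{proof}
(i) Suppose that base $S$ starts before its founder $S'$. Let $R$ be the file directly below $S'$ while $S'$ was on the stack. Then $S$ meets $R$, so it contains $R$. By Lemma~\ref{lem:inv}(ii), $\ell(R)\ge\delta\,\ell(S')$. So $\ell(S)\ge(1+\delta)\ell(S')$, contradicting the definition of founder.

(ii) Call a rebuild with base $S$ \emph{large} if its new file has length at least $(1+\delta)\ell(S)$. The other rebuilds cost at most $(1+\delta)B$ on average. By Lemma~\ref{lem:inv}(ii) and $q<p$, a large rebuild costs at most $\Lambda\ell(S)\le\Lambda(1+\delta)\ell(S')$, where $S'$ is the founder of $S$. After it, every file containing $S'$ has length at least $(1+\delta)\ell(S')$, so no later base has founder $S'$. Thus each founder accounts for at most one large rebuild.
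\end{proof}

The next lemma is the main step. It shows that the bets, at their forecast values, pay for the bases.

\begin{lemma}[forecast values]\label{lem:pay}
$\displaystyle B+\Lambda V\le P_1+P_2+\frac{3A}{\lambda}+2W+\frac{4\calH}{\lambda}$.
\end{lemma}
\begin{proof}
Consider a rebuild of copy $m$ at time $t$, with base $S=[a,b]$ in slot $q$, and an item $x\in S$. Item $x$ is in slot $q$ after each of the steps $b,\ldots,t$. Abbreviate $g_b=g_b(x)$ and $g_t=g_t(x)$, so $g_t\le g_b$. We have $1-\mu_t[x,b]=\mu_t[1,x-1]+1-\mu_t[1,b]$. Lines 2 and 3 of the algorithm therefore give
\begin{align}
1-\mu_t[x,b]&\ge\mu_t[1,x-1]+1-\tau_q\ge g_t &&\text{if the rebuild is regular,}\label{eq:regular}\\
1-\mu_t[x,b]&\ge g_t-\eta &&\text{if the rebuild is early.}\label{eq:early}
\end{align}
Taking $x=a$ shows that $\mu_t(S)\le1+\eta\le 3/2$ in both cases. So a file bet on $S$ has forecast value at least $\kappa\,\ell(S)/2$, and
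\begin{equation}\label{eq:P2}
P_2\ge\big(\Lambda+2\ln(1/\eta)\big)V.
\end{equation}

Let $v=\max\{0,1-\mu_t[x,b]\}$. The item bet for $x$ has forecast value $\ell_xv/g_b$, which is zero if the bet is not placed. Call $\ell_x(1-v/g_b)$ the \emph{deficit} of the pair $(S,x)$. Then $B-P_1$ is the total deficit, averaged over the copies. We bound it in five cases, using $1-u\le\ln(1/u)$ and the following observation.

Fix a copy, an item $x$, and a collection of bases that contain $x$ and have a common first item. These bases are nested. From the building of the first to the rebuilding of the last, $x$ stays in one slot, so its gap does not increase. Each base is built no earlier than the previous one is rebuilt. So the terms $\ln(g_b/g_t)$ telescope:
\begin{equation}\label{eq:telescope}
\sum\ln(g_b/g_t)\le\ln(1/\gamma),
\end{equation}
where $\gamma$ is any positive lower bound on these gaps. With $\hat g=\max\{g,\eta\}$ in place of $g$, the same bound holds with $\gamma=\eta$.

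\begin{description}\itemsep0.4em
\item[\rm\emph{(a) The rebuild is regular and $q=1$.}]
By~\eqref{eq:regular}, the deficit is at most $\ell_x\ln(g_b/g_t)$. All these bases start at item $1$, and gaps in slot $1$ are at least $m\eps$. By~\eqref{eq:telescope} and $N!\ge(N/e)^N$, these deficits average at most
\[
\frac WN\sum_{m=1}^N\ln\frac1{m\eps}\le W\big(1+\ln(1+K/N)\big)\le 2W.
\]

\item[\rm\emph{(b) The rebuild is regular, $q\ge2$, and $\ell(S)<\ell(S_{q-1})/Q$.}]
Again the deficit is at most $\ell_x\ln(g_b/g_t)$. Group these bases by the file $R=S_{q-1}$ below them. The bases in a group have a common first item, and the longest has length less than $\ell(R)/Q$. By~\eqref{eq:telescope}, the group's deficit is at most $\ln(1/\eps)\,\ell(R)/Q$. The copy paid $\ell(R)$ to build $R$, and $\ln(1/\eps)\le2\lambda$. So these deficits average at most $2A/\lambda$.

\item[\rm\emph{(c) The rebuild is regular, $q\ge2$, and $\ell(S)\ge\ell(S_{q-1})/Q$.}]
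The last test in line 3 failed, so $\mu_t[1,x-1]\ge\mu_t[1,a-1]\ge\tau_{q-1}+\eta$. By~\eqref{eq:regular}, $v\ge\hat g_t$. As $g_b\le\hat g_b$, the deficit is at most $\ell_x\ln(\hat g_b/\hat g_t)$. We sum these terms together with the next case.

\item[\rm\emph{(d) The rebuild is early and $g_b\ge\sqrt\eta$.}]
Here $\hat g_b=g_b$, and $v\ge\hat g_t-2\eta$ by~\eqref{eq:early}. So the deficit is at most $\ell_x\ln(\hat g_b/\hat g_t)+2\sqrt\eta\,\ell_x$. The terms $2\sqrt\eta\,\ell_x$ average at most $2\sqrt\eta\,B\le A/\lambda$, since $B\le A$.

Group the logarithmic terms of (c) and (d) by the founder $S'$ of the base. By Lemma~\ref{lem:rebuild}(i), the bases in a group have a common first item. The longest has length less than $2\ell(S')$. By~\eqref{eq:telescope}, these terms average at most $2\ln(1/\eta)\,V$.

\item[\rm\emph{(e) The rebuild is early and $g_b<\sqrt\eta$.}]
The deficit is at most $\ell_x$, and we may assume $\ell_x>0$. Call a time $s>x$ a \emph{checkpoint} of $x$ if $\lfloor\log_{1+1/Q}(\ell[x,s]/\ell_x)\rfloor$ is larger at $s$ than at $s-1$. Checkpoints depend only on the input, and $x$ has at most $2Q\ln(W/\ell_x)$ of them.

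Let $[b+1,b']$ be the file directly above $S$ before step $t$. By line 3, its length is at least $\ell(S)/Q$, so $\ell[x,b']\ge(1+1/Q)\,\ell[x,b]$. Hence $x$ has a checkpoint $s\in[b+1,b']$. As $s<t$, file $S$ is on the stack after step $s$, and $g_s(x)\le g_b<\sqrt\eta$. Assign $(S,x)$ to this checkpoint.

Each copy assigns at most one pair to each checkpoint of $x$. By Lemma~\ref{lem:inv}(iv), the fraction of copies that assign any is at most $\sqrt\eta/(N\eps)\le2\sqrt\eta$. So these deficits average at most $4Q\sqrt\eta\,\calH=4\calH/\lambda$.
\end{description}
In total, $B-P_1\le 2W+3A/\lambda+2\ln(1/\eta)V+4\calH/\lambda$. Combine this with~\eqref{eq:P2}.
\end{proof}

\begin{lemma}[true values]\label{lem:true}
$P^*\le\big((1+K/N)(1+\ln N)+4\kappa(\Lambda+2)\big)\,\opt$.
\end{lemma}
\begin{proof}
We charge each bet of positive true value to a file $O$ of \opt. The lengths of \opt's files sum to \opt. Below, $c$ is the last item of $O$, which is also the time at which $O$ is built.

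\emph{Item bets.} Consider the bet for item $x$ of base $S=[a,b]$, placed at time $t$. Its true value is at most its stake, and is positive only if $\nu_t[x,b]=0$. In that case, the file $O$ that contains $x$ on \opt's stack after step $t$ satisfies $b<c\le t$. Charge the stake to the pair $(O,x)$.

Since $b\le c-1<t$, base $S$ is the copy's file containing $x$ after step $c-1$. So each copy charges $(O,x)$ at most once. By Lemma~\ref{lem:inv}(iii), the charge is $\ell_x/g_b(x)\le\ell_x/g_{c-1}(x)$. By Lemma~\ref{lem:inv}(iv), the average charge to $(O,x)$ is at most
\[
\frac{\ell_x}{N}\sum_{i=1}^N\frac1{i\eps}\le(1+K/N)(1+\ln N)\,\ell_x .
\]
Summing over $O$ and $x\in O$ gives the first term of the bound.

\emph{File bets.} Consider the bet on a novel base $S=[a,b]$, placed at time $t$. Its true value is at most $2\kappa\,\ell(S)$, and is positive only if $\nu_t(S)\le1$. In that case, $S$ meets at most two of the files on \opt's stack after step $t$. One of them, $O$, has $\ell(O\cap S)\ge\ell(S)/2$. Charge the bet to $O$, and note that $c\le t$.

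Fix $O$ and a copy. The bases charged to $O$ with $b<c$ are all on the copy's stack after step $c-1$. They are disjoint, so their total length is at most $2\ell(O)$. The bases charged to $O$ with $b\ge c$ all contain item $c$, so they are nested. They are novel, so each is at least $1+\delta$ times as long as the previous one. The longest has length at most $2\ell(O)$, so their total length is at most $2(1+\Lambda)\ell(O)$. The copy therefore charges $O$ at most $4\kappa(\Lambda+2)\ell(O)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Lemma~\ref{lem:inv}(i), the schedule is feasible. By Lemmas~\ref{lem:promo}(ii) and~\ref{lem:rebuild}(ii),
\[
A\le 2W+\calH/\ln\Lambda+(1+\delta)(B+\Lambda V).
\]
Apply Lemma~\ref{lem:pay}, and use $\delta\le1/2$, $W\le\opt$, and Lemma~\ref{lem:promo}(i). This gives
\[
(1-5/\lambda)\,A\le(1+\delta)(P_1+P_2)+O(\lambda/\ln\lambda)\,\opt .
\]
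We have $(1+K/N)(1+\ln N)=\lambda+O(\ln\lambda)$ and $\kappa(\Lambda+2)=O(\lambda^{2/3})$. So Lemmas~\ref{lem:forecast} and~\ref{lem:true} give
\[
\E[P_1+P_2]\le\big(\lambda+O(\lambda^{2/3})\big)\,\opt .
\]
Since $\delta=\lambda^{-1/3}$, it follows that $\E[A]\le\big(\lambda+O(\lambda/\ln\lambda)\big)\,\opt$.
\end{proof}

\section{Lower bound for randomized BMC$_{\le K}$}

In this section the online algorithm may keep any $K$ sets of items (still called files) that cover the items seen so far. It pays the length of each new file that it builds. Define $s_1=1$ and $s_{h+1}=s_h/(1-e^{-s_h})$.

\begin{theorem}[lower bound]\label{thm:lower}
For every $K\ge1$, every randomized online algorithm for \bmcK has competitive ratio at least $s_K$, even with arbitrary merges. Moreover, $s_K\ge\ln K+\ln\ln K-o(1)$.
\end{theorem}

\paragraph{Definition of the random input.}
Fix $\xi\in(0,1/4]$ and a positive integer $R$. The items are the nodes of a random ordered tree, revealed in preorder. All leaves have depth $K$, and a node of depth $K-h$ has \emph{height} $h$. The \emph{period} of a node is the interval of times at which the nodes of its subtree are revealed. The \emph{price} $\pi_v$ of a non-root node $v$ is the length of its parent.

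The root has length $1$ and exactly $M_{\rm root}=R$ children. For any other internal node $v$, let
\[
\rho_v=\ell_v/\pi_v,\qquad M_v=\lceil\ln(1/\xi)/\rho_v\rceil .
\]
Node $v$ has $\min\{Y_v,M_v\}$ children, where $Y_v\in\{1,2,\ldots\}$ is an independent geometric random variable with success probability $\rho_v$. Note that $\Pr[Y_v>M_v]\le\xi$. The $i$th child of any node $v$ has length $\xi^{M_v+1-i}\,\ell_v$.

Only finitely many inputs are possible, and $\rho_v\le\xi$ always. The children of $v$ have total length at most $2\xi\ell_v$, as do the earlier siblings of $v$. By induction on the height,
\begin{equation}\label{eq:sep}
\parbox{0.85\textwidth}{the proper descendants of $v$ have total length at most $4\xi\ell_v$, and so do the subtrees of the earlier siblings of $v$, taken together.}
\end{equation}

\begin{lemma}\label{lem:optlb}
$\E[\opt]\le(1+8\xi)\big((1/s_K+K\xi)R+2\big)$.
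\end{lemma}
\begin{proof}
Let $C$ be a set of non-root nodes that contains exactly one node of each root-to-leaf path. Give the root the number $j({\rm root})=1$. For a node $v$ with parent $u$, let $j(v)=j(u)$ if $v\in C$, and $j(v)=j(u)+1$ otherwise. Then $j(v)\le K$ for all $v$.

When $v$ is revealed, merge it with all files in slots $j(v)$ and above. Every node revealed between $u$ and $v$ is a descendant of $u$ and has number at least $j(u)$. So, by induction, $u$ is still in slot $j(u)$ and the new file lands in slot $j(v)$.

If $v\notin C$, the new file holds only $v$ and nodes from its earlier siblings' subtrees. By~\eqref{eq:sep}, it costs at most $(1+4\xi)\ell_v$. If $v\in C$, then $u\notin C$, and the new file holds only the file built for $u$ and descendants of $u$. It costs at most $(1+8\xi)\pi_v$. All lengths sum to at most $2$, so
\begin{equation}\label{eq:cover}
\opt\le(1+8\xi)\Big(\sum_{v\in C}\pi_v+2\Big).
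\end{equation}

Define $\phi(v)=\pi_v$ for a leaf, and $\phi(v)=\min\{\pi_v,\sum_w\phi(w)\}$ for any other non-root node, where $w$ ranges over the children of $v$. The least total price of a set $C$ is the sum of $\phi$ over the root's children. We claim that a node $v$ of height $h$ has
\[
\E[\phi(v)]\le(1/s_{h+1}+h\xi)\,\pi_v .
\]
This holds for $h=0$. For $h\ge1$, let $a=1/s_h\le1$ and $\rho=\rho_v$. Condition on $Y_v$. Each child has price $\rho\pi_v$, so induction and the concavity of the minimum give
\[
\E[\phi(v)]/\pi_v\le\E\big[\min\{1,\,a\rho Y_v\}\big]+(h-1)\xi\,\E[\rho Y_v].
\]
Here $\E[\rho Y_v]=1$. We can realize $Y_v$ as $\lceil X/\ln\frac1{1-\rho}\rceil$, with $X$ exponential of mean $1$, and then $\rho Y_v\le X+\rho$. So the first expectation on the right is at most
\[
\E[\min\{1,aX\}]+\xi=a(1-e^{-1/a})+\xi=1/s_{h+1}+\xi .
\]
This proves the claim. Apply it to the $R$ children of the root, which have height $K-1$ and price $1$, and use~\eqref{eq:cover}.
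\end{proof}

\begin{lemma}\label{lem:alglb}
Every deterministic online algorithm has expected cost at least $(1-\xi)^KR$.
\end{lemma}
\begin{proof}
Say that the algorithm \emph{buys} a non-root node $v$ at the first time in $v$'s period, if any, at which it builds a file containing a proper ancestor of $v$. Observe:
\begin{equation}\label{eq:inherit}
\parbox{0.85\textwidth}{if $v$ is bought at time $t$, then every descendant of $v$ whose period contains $t$ is bought by time $t$.}
\end{equation}
The nodes bought at time $t$ lie on the path from the root to item $t$. They lie strictly below the highest node $u$ of that path that is in a file built at time $t$. Their prices sum to at most $\ell_u/(1-\xi)$. So the algorithm's cost is at least $1-\xi$ times the total price of the bought nodes.

Let $y(v)$ be the total price of the bought nodes in the subtree of a non-root node $v$ of height $h$. Condition on any history in which $v$ is about to be revealed and no proper ancestor of $v$ has been bought. We claim that $\E[y(v)]\ge(1-\xi)^h\pi_v$. Summing this over the root's children proves the lemma.

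Suppose $h=0$. After $v$ is inserted, some file contains two of the $K+1$ nodes on the path from the root to $v$. Let $w$ be the lower of the two. That file was built during $w$'s period, so $w$ has been bought. By the conditioning, $w$ was bought in the current step. By~\eqref{eq:inherit}, $v$ is bought, so $y(v)=\pi_v$.

Suppose $h\ge1$. For $i\le M_v$, let $D_i$ be the event that $v$ has an $i$th child and is not bought before that child is revealed. By~\eqref{eq:inherit}, if $D_i$ occurs then no proper ancestor of that child has been bought. Let $\beta$ be the probability that $v$ is ever bought. By induction,
\[
\E[y(v)]\ge\beta\pi_v+(1-\xi)^{h-1}\ell_v\sum_i\Pr[D_i].
\]
If $v$ is never bought, then either $Y_v>M_v$, or for some $i$ both $D_i$ and $Y_v=i$ occur. The event $D_i$ depends on $Y_v$ only through the condition $Y_v\ge i$, so $\Pr[D_i\text{ and }Y_v=i]=\rho_v\Pr[D_i]$. Hence $1-\beta\le\xi+\rho_v\sum_i\Pr[D_i]$. As $\ell_v=\rho_v\pi_v$,
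\[
\E[y(v)]\ge(1-\xi)^{h-1}\pi_v\big(\beta+(1-\beta-\xi)\big)=(1-\xi)^h\pi_v.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose a randomized algorithm is $c$-competitive. Fix its random choices, apply Lemma~\ref{lem:alglb}, and average over those choices. With Lemma~\ref{lem:optlb}, this gives
\[
(1-\xi)^KR\le c\,(1+8\xi)\big((1/s_K+K\xi)R+2\big).
\]
Letting $R\to\infty$ and then $\xi\to0$ shows that $c\ge s_K$.

Finally, $s_{h+1}\ge s_h+s_he^{-s_h}$, so $e^{s_{h+1}}\ge e^{s_h}+s_h$. Since $s_h\ge1$, this first gives $s_h\ge\ln h$. It then gives $e^{s_K}\ge\sum_{h<K}\ln h=(1-o(1))K\ln K$.
\end{proof}

\end{document}
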